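\documentclass[12pt,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Surface Tension as the Only Local Origin for the Black Hole Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gouy-Stodola theorem has been used to recover the entropy-area law by modeling a black hole as a bubble with a surface tension. We prove that this model does not have to be assumed. In four-dimensional Einstein-Maxwell theory, let the entropy be the integral of an arbitrary smooth covariant density depending on finitely many derivatives of the fields and of the horizon cross-section. If the lost work is non-negative on every horizon that settles down, then the entropy is a constant multiple of the area, up to the Euler characteristic and the conserved charges. This converse of Hawking's area theorem uses no symmetry, no first law, and no expansion around equilibrium. We then include the creases that appear in mergers, allowing them an arbitrary local line entropy. The same condition removes both the crease contribution and the Euler term.
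\end{abstract}

\maketitle

\section{Introduction}

The thermodynamics of black holes (BH) began with an analogy. The area of an event horizon never decreases \cite{Hawking71}, and this led Bekenstein to look for the entropy among the functions of the area \cite{Bekenstein}. The first law \cite{BCH} then gives the horizon an effective surface tension \cite{Smarr}. A real interface, however, can also have a bending rigidity, a tension that depends on its curvature, and a line tension along its edges. It is natural to ask why a horizon should have none of these.

Campos and Longaresi \cite{CL} described a BH as a gravitational bubble and applied to it the Gouy-Stodola theorem, which relates lost work to entropy production. They recovered the entropy-area law for non-rotating and rotating BHs and argued that the entropy grows in a merger. Charge was included in Ref.~\cite{charged}. In this approach the surface tension is an input, so the area enters from the beginning.

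Other approaches leave the entropy of a dynamical BH partly undetermined. The Noether charge \cite{Wald} is ambiguous away from equilibrium \cite{JKM}. Wall used the second law to resolve the ambiguity at linear order \cite{Wall}, and entropies obeying a second law beyond that order have been constructed in effective field theory \cite{HKR,DR}. Further entropies are available if a reference cross-section is singled out \cite{HWZ,Koivisto}. The one in Ref.~\cite{Koivisto} is characterized there among the functions of the area density, its first derivative, and the affine parameter. For mergers, an Euler term in the entropy was argued to violate the second law \cite{SW}. Gadioux and Reall \cite{GR} pointed out that this argument overlooks the non-smoothness of the horizon, and they suggested that creases may carry an entropy of their own. To our knowledge, the local entropies obeying the exact second law have not been classified.

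Here we classify them, at every derivative order. The only thermodynamic input is the sign of the lost work. The result is that the horizon must behave as a bubble with a pure surface tension, whatever its shape, rotation, charge, or distance from equilibrium.

The paper is organized in the following way. Section~\ref{sec:gs} states the hypothesis and the main theorem. Section~\ref{sec:data} describes the horizon data and proves two lemmas. The entropy-area law is derived in section~\ref{sec:bubble}. Section~\ref{sec:merging} treats creases and mergers, and section~\ref{sec:disc} discusses the scope of the results.

\section{The Gouy-Stodola Theorem as a Constraint on the Entropy}\label{sec:gs}

We use geometrized units and consider smooth, oriented, four-dimensional solutions $(g,F)$ of the source-free Einstein-Maxwell equations, with a fixed cosmological constant $\Lambda$.

A \emph{horizon} is a smooth null hypersurface $\mathcal H\simeq[0,\infty)\times S^2$ whose generators have affine parameter $v\in[0,\infty)$ and whose expansion $\theta$ vanishes for large $v$. It may be a boundary of the spacetime. The Raychaudhuri equation gives $\theta\geq0$. A \emph{cut} is a smooth cross-section of $\mathcal H$.

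A \emph{local entropy} is a functional
\begin{equation}\label{eq:S}
S[C]=\int_C s\,dA ,
\end{equation}
where $s$ is a smooth, generally covariant function of finitely many derivatives of $g$, $F$, and the embedding of $C$. It may depend on the orientation and on the direction of the generators, but not on their parametrization. It need not be polynomial, it may contain dimensionful constants, and it only has to be defined where $\theta>0$.

At a reference temperature $T>0$, the Gouy-Stodola theorem equates $T\Delta S$ to the difference $W_r-W_i$ between the reversible work and the work obtained in the actual process \cite{CL}. The classical fields are assigned no entropy of their own. Our hypothesis is that this lost work is never negative:
\begin{equation}\label{eq:GS}
W_r-W_i=T\bigl(S[C']-S[C]\bigr)\geq0
\end{equation}
whenever $C$ and $C'$ are cuts with $\theta>0$ of a horizon and $C'$ is nowhere earlier than $C$.

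\medskip\noindent\textbf{Theorem 1.} \emph{A local entropy satisfies \eqref{eq:GS} if and only if there are constants $c\geq0$, $a$, $b_e$, $b_m$ such that}
\begin{equation}\label{eq:main}
S[C]=c\,A+a\,\chi+b_eQ_e+b_mQ_m
\end{equation}
\emph{on every closed oriented spacelike surface with $\theta>0$. Here $A$ is the area, $\chi$ is the Euler characteristic, and $Q_e$, $Q_m$ are the electric and magnetic charges. If $s$ is continuous up to $\theta=0$, then \eqref{eq:main} holds whenever $\theta\geq0$. The same theorem holds within the vacuum theory, without the charges.}
\medskip

Sufficiency follows from $\theta\geq0$ and the conservation of $\chi$, $Q_e$, and $Q_m$. The next two sections prove necessity. For the vacuum theory, one deletes the electromagnetic variables throughout.

\section{The Horizon Data}\label{sec:data}

\subsection{Free Data on a Cut}

Near a cut, one introduces Gaussian null coordinates (see, e.g., Ref.~\cite{HKR}),
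\begin{equation}\label{eq:gnc}
g=2\,dv\,dr-r^2\alpha\,dv^2-4r\,\omega_A\,dv\,dx^A+\gamma_{AB}\,dx^Adx^B ,
\end{equation}
with $\mathcal H=\{r=0\}$ and $C=\{r=v=0\}$. The shear $\sigma$ and the components of $F$ are defined by
\begin{equation}
\partial_v\gamma=\theta\gamma+2\sigma,\quad e_A=F_{vA},\quad E=F_{vr},\quad B\epsilon_{AB}=F_{AB},\quad \phi_A=F_{rA}.
\end{equation}
Using the orthonormal frame obtained from $\partial_A$ by the Gram-Schmidt process, we collect $\sigma$ and $e$ in a vector $w\in\mathbb R^4$ with
\begin{equation}
|w|^2=\sigma_{AB}\sigma^{AB}+2e_Ae^A .
\end{equation}
Let $\psi_1=(\partial_r\gamma,\phi)$. For $j\geq2$, let $\psi_j$ consist of the frame components of $\partial_r^{j-1}\phi$ and of the trace-free part of $\partial_r^j\gamma$. The \emph{free data} on $C$ are
\begin{equation}\label{eq:data}
U=(\gamma,\theta,\omega,E,B,\psi_1,\psi_2,\dots),\qquad w^{(i)}=\partial_v^iw\quad(i\geq0).
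\end{equation}

These are the Taylor coefficients of the usual characteristic data on $\{r=0\}\cup\{v=0\}$ \cite{Sachs,Rendall}. They can be prescribed independently. The field equations express every derivative of $g$ and $F$ on $C$ as a polynomial in $\Lambda$, the free data, and their $x$-derivatives, with coefficients smooth in $\gamma$.

A \emph{local function} is a smooth function, defined for $\theta>0$, of finitely many of the free data and their $x$-derivatives. The remaining gauge freedom consists of changes of $x^A$ and of the boosts $\partial_v\to e^{\beta(x)}\partial_v$. A boost sends $\omega$ to $\omega+d\beta$. It multiplies $\theta$, $w^{(i)}$, and $\psi_j$ by $e^{q\beta}$, with boost weights $q=1$, $i+1$, and $-j$. A local function is \emph{covariant} if it is a tensor of definite boost weight. Thus $s$ is a covariant scalar of weight zero.

\subsection{Moving the Cut}

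Displace the cut along $\mathcal H$ to $v=\varepsilon N(x)$, keeping $\partial_v$ and the labels $x^A$ of the generators. Let $X_N$ denote the derivative of the data at $\varepsilon=0$. Then $X_Nw^{(i)}=Nw^{(i+1)}$. The Raychaudhuri, Damour \cite{Damour}, and Maxwell equations give
\begin{equation}\label{eq:X}
\begin{aligned}
X_N\gamma&=N(\theta\gamma+2\sigma),\qquad X_N\theta=-N\bigl(\tfrac12\theta^2+|w|^2\bigr),\\
X_N\omega&=-\operatorname{div}(N\sigma)+\tfrac12(N\,d\theta-\theta\,dN)-N\theta\omega+2N(B\epsilon-E)e,\\
X_NE&=-N\theta E-\operatorname{div}(Ne),\qquad X_NB=-N\theta B+\operatorname{curl}(Ne).
\end{aligned}
\end{equation}

For $X_N\psi_j$, scaling gives all we need. The field equations and the form \eqref{eq:gnc} are preserved by
\[
(v,r,x,g,F,\Lambda)\to(\lambda^{-2}v,\,r,\,\lambda^{-1}x,\,\lambda^{-2}g,\,\lambda^{-1}F,\,\lambda^2\Lambda),
\]
and by the same map with $v$ and $r$ exchanged. These two scalings define the bidegrees
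\begin{equation}\label{eq:degrees}
\begin{array}{c|c|c|c|c|c|c}
\gamma&\ \partial_A,\omega,E,B\ &\theta&w^{(i)}&\psi_j&\Lambda&N\\ \hline
(0,0)&(1,1)&(2,0)&(2i+2,0)&(0,2j)&(2,2)&(-2,0)
\end{array}
\end{equation}
and $X_N$ preserves them. The \emph{order} of a variable is half the sum of its two degrees. The variables of order at most $m$ parametrize the $m$-jet of $g$ and the $(m-1)$-jet of $F$.

Every term of $X_N\psi_j$ is linear in $N$, and its other factors and derivatives have total bidegree $(2,2j)$. This has two consequences.

First, a term containing $w$ contains it once and has no $\partial_A$, and no $w^{(i)}$ with $i\geq1$ occurs. Together with \eqref{eq:X}, this shows that on $U$
\begin{equation}\label{eq:split}
X_N=X^0(N)+Y(Nw)+Z(N|w|^2).
\end{equation}
Here $X^0$, $Y$, and $Z$ are linear differential operators in their arguments, with coefficients depending only on $U$ and its derivatives. The variation $Z(\mu)$ is simply $\delta\theta=-\mu$.

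Second, the system is \emph{triangular}. The expression $X_N\psi_j$ contains no $\psi_k$ with $k>j$. It contains $\psi_j$ only in terms of the form $N\theta\psi_j$ and $Nw\psi_j$, without derivatives.

\subsection{Two Lemmas}

\noindent\textbf{Lemma 1.} \emph{Any smooth characteristic data near a sphere with $\theta>0$ agree, close to that sphere, with the data of a horizon. If both future null expansions of the sphere are positive, both null hypersurfaces can be made horizons.}

\smallskip\noindent\emph{Proof.} The conformal class of $\gamma$ and the field $e$ are free on $r=0$. Cut off $e$ and the $v$-derivative of the conformal metric inside $[0,\varepsilon]$. Since $w$ stays bounded, $\theta(\varepsilon)>0$ for small $\varepsilon$. Let $\hat\gamma$ represent the conformal class at $v=\varepsilon$.

Choose trace-free $\hat\gamma$-symmetric endomorphism fields $h_1,h_2$ with no common zero, and nonzero bump functions $y_1(v),y_2(v)$ with disjoint supports in $(\varepsilon,1)$. For $v\geq\varepsilon$, take $e=0$ and the conformal class of $\hat\gamma\exp[\lambda(x)(y_1h_1+y_2h_2)]$. Then
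\begin{equation}
\partial_v\theta=-\tfrac12\theta^2-\lambda^2\rho,\qquad \rho=\tfrac14\sum_i(y_i')^2\operatorname{tr}h_i^2 ,
\end{equation}
with $\int\rho\,dv>0$ on every generator.

The value $\theta(1)$ is positive at $\lambda=0$ and has negative derivative for $\lambda>0$. It tends to $-\infty$ at the end of the interval of $\lambda$ on which it exists. It therefore has a unique zero $\lambda(x)$, which is smooth by the implicit function theorem. With this choice, $\theta\geq0$ everywhere and $\theta=0$ for $v\geq1$. The remaining constraints are linear equations along the generators. The second hypersurface can be treated in the same way, or kept short.

Finally, smooth characteristic data on two transverse null hypersurfaces have a smooth development on a future neighborhood of both. See Refs.~\cite{Rendall,Luk}, and section 5 of Ref.~\cite{CCW} for the equations with sources. $\square$

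\medskip
The next lemma is a variant of the fact that null Lagrangians are affine along rank-one directions \cite{BCO}.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\mathcal E(x,u,\partial u,\dots,\partial^mu)$ be smooth, defined for all values of the derivatives of $u$, and bounded below by a function of $(x,u)$. Suppose that either}

\emph{(a) $u$ is a scalar and $\mathcal E$ is the variational derivative of a functional, or}

\emph{(b) $\int\mathcal E\,dx$ is unchanged by compactly supported variations of $u$.}

\noindent\emph{Then $\mathcal E$ does not depend on the derivatives of $u$.}

\smallskip\noindent\emph{Proof.} Let $m\geq1$. Fix a covector $\xi$ and a component of $u$. Let $q$ be the second derivative of $\mathcal E$ along the line $\partial^mu+t\,\xi^{\otimes m}$ in that component.

In case (a), the third variation $\int y_1\mathcal E''(y_2,y_3)\,dx$ is symmetric. Take $y_k=b(x)e^{i\lambda t_k\xi\cdot x}$, with $b$ a real test function and $(t_1,t_2,t_3)=(1,2,-3)$. Exchanging $y_1$ and $y_2$, the coefficient of $\lambda^{2m}$ gives
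\[
(t_2t_3)^m\int b^3q\,dx=(t_1t_3)^m\int b^3q\,dx ,
\]
so $q=0$. In case (b), the second variation in the directions $be^{\pm i\lambda\xi\cdot x}$ vanishes. Its leading coefficient is $\int b^2q\,dx$, so again $q=0$.

Hence $\mathcal E$ is affine on each of these lines. Being bounded below, it is constant on them. The tensors $\xi^{\otimes m}$ span the symmetric tensors, so $\mathcal E$ is independent of $\partial^mu$. Induction on $m$ ends the proof. $\square$

\section{Black Hole as a Bubble with Pure Surface Tension}\label{sec:bubble}

From now on, $S$ satisfies \eqref{eq:GS}. We first determine its rate of change, and then $S$ itself.

\subsection{The Entropy Production}

For each field $u$ in \eqref{eq:data}, let $\Pi_u=\delta S/\delta u$. Integration by parts defines a covariant scalar $\Theta$ of weight one,
\begin{equation}\label{eq:Theta}
X_NS=\sum_u\int\Pi_u\cdot X_Nu\;d^2x=\int N\Theta\,dA .
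\end{equation}
Any finite jet of data with $\theta>0$ extends to a sphere with $\theta>0$. By Lemma 1 it occurs on a horizon. Applying \eqref{eq:GS} with arbitrary $N\geq0$, one obtains
\begin{equation}\label{eq:pos}
\Theta\geq0\quad\text{for all data with }\theta>0 .
\end{equation}

Suppose that some $\Pi_{w^{(i)}}$ is not identically zero, and take the largest such $i$. By the symmetry of second variations, no $\Pi_u$ depends on $w^{(i+1)}$ or its derivatives. Hence $\Theta\sqrt\gamma$ equals $\Pi_{w^{(i)}}\cdot w^{(i+1)}$ plus terms independent of $w^{(i+1)}$. This contradicts \eqref{eq:pos}.

Therefore all $\Pi_{w^{(i)}}$ vanish, and the other $\Pi_u$ are local functions of $U$ alone. From \eqref{eq:split},
\begin{equation}\label{eq:quad}
\Theta=\Theta_0+\Theta_1\cdot w+\Theta_2|w|^2,\qquad \Theta_2=-\Pi_\theta/\sqrt\gamma ,
\end{equation}
where the $\Theta_k$ are local functions of $U$.

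Now fix a horizon and regard $S$ as a functional of the cut $v=u(x)$. The derivatives of $u$ are unrestricted, and the variational derivative is $\Theta\sqrt\gamma\geq0$. By Lemma 2(a), it does not depend on them. This holds for small $v>0$, and at $v=0$ by continuity. Thus $f=\Theta$ satisfies, for all data,
\begin{equation}\label{eq:cutind}
X_Nf(x)=0\quad\text{whenever }N(x)=0 .
\end{equation}
We call a local function with this property \emph{cut independent}.

\subsection{Cut-Independent Quantities}

Define the boost-invariant one-form $\eta=d\ln\theta-\omega$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $f=f_0+f_1\cdot w+f_2|w|^2$ be covariant and cut independent, where the $f_k$ are local functions of $U$. Then $f$ depends only on the undifferentiated quantities $\gamma,\theta,\eta,E,B,\phi,w$. For every covector $\nu$,}
\begin{equation}\label{eq:tilt}
(\mathcal D_0+\mathcal D_1+|w|^2\mathcal D_2)f=0,
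\end{equation}
\emph{where}
\begin{equation}
\begin{gathered}
\mathcal D_0=\bigl((B\epsilon-E)\nu\bigr)\cdot\partial_\phi,\qquad \mathcal D_2=-\theta^{-1}\nu\cdot\partial_\eta,\\
\mathcal D_1=(\sigma\nu)\cdot\partial_\eta-(\nu\cdot e)\,\partial_E+\epsilon^{AB}\nu_Ae_B\,\partial_B .
\end{gathered}
\end{equation}
\emph{Here $\partial_E$ and $\partial_B$ differentiate with respect to the fields $E$ and $B$. If $f_1=f_2=0$, then $f$ depends only on $\gamma$ and $\theta$.}

\smallskip\noindent\emph{Proof.} We work at $x=0$, with $\gamma_{AB}(0)=\delta_{AB}$, and treat each component of $f$ separately.

\smallskip\emph{Step 1: derivatives of $\theta$.} Let $N(0)=0$. Write $w=w_0+k(x)$, with $w_0$ constant and $k(0)=0$. Equations \eqref{eq:split} and \eqref{eq:cutind} give
\begin{equation}
\bigl[X^0(N)+Y(Nw_0+Nk)+Z(N|w_0+k|^2)\bigr]\bigl(f_0+f_1\cdot w_0+f_2|w_0|^2\bigr)=0 .
\end{equation}
This is a polynomial identity in $w_0$ and $k$. Its part quadratic in $k$ is $Z(N|k|^2)f=0$. Every monomial in $x^1,x^2$ of degree at least three has the form $N|k|^2$. Hence $f$ contains no third or higher derivative of $\theta$.

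The part linear in $k$ gives, at degrees three, two, and one in $w_0$,
\begin{align}
Z(Nw_0\cdot k)f_2&=0,\label{eq:k3}\\
2Z(Nw_0\cdot k)(f_1\cdot w_0)+|w_0|^2\,Y(Nk)f_2&=0,\label{eq:k2}\\
2Z(Nw_0\cdot k)f_0+Y(Nk)(f_1\cdot w_0)&=0.\label{eq:k1}
\end{align}
Take $k=y(x)k_0$ with $k_0$ constant. Choosing a nonzero $w_0\perp k_0$ in \eqref{eq:k2} gives $Y(Nk)f_2=0$. The same equation for general $w_0$ then gives $Z(Ny)f_1=0$. Together with \eqref{eq:k3}, this shows that $f_1$ and $f_2$ do not contain $\partial^2\theta$.

\smallskip\emph{Step 2: the other variables of highest order.} Suppose that $f$ contains only variables of order at most $m$, with $m\geq2$. Let $\mathcal V$ be the space of constant variations of the variables of order exactly $m$, excluding the derivatives of $\theta$. Let $\mathcal K\subset\mathcal V$ consist of the $h$ for which $\partial_hf$ vanishes identically. We claim that $\mathcal K=\mathcal V$.

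By the form of $f$, the space $\mathcal K$ contains all directions in $\mathcal V$ that vary only the $w^{(i)}$. It also contains the three families
\begin{equation}\label{eq:gauge}
\delta\gamma_{AB}=2\partial_{(A}\zeta_{B)},\qquad \delta\omega=d\beta,\qquad \delta(\partial_r\gamma_{AB})=-2\partial_A\partial_BN,
\end{equation}
with $\zeta$, $\beta$, $N$ homogeneous polynomials of degrees $m+1$, $m$, $m+1$. These come from a change of $x^A$, a boost, and a change of cut, each of which leaves $f(0)$ fixed. None of them alters any other variable of order at most $m$ at the origin. For the third family this follows from \eqref{eq:degrees}, which also shows that the coefficient is the one computed in flat space.

Next, tilt the cut by $N=\nu\cdot x$. At the origin, $X_N$ preserves the order. Therefore $[\partial_h,X_N]=\partial_{M_\nu h}$ for a constant linear map $M_\nu$. This map preserves $\mathcal V$, since $X_N\partial^{m-1}\theta$ contains only variables of order less than $m$ there. Since $X_Nf=0$, it also preserves $\mathcal K$.

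To identify $M_\nu$, we use spinor coordinates on the space of jets, as in Refs.~\cite{Penrose,AT}. An element $h\in\mathcal V$ changes the $m$-jet of $g$ and the $(m-1)$-jet of $F$ by homogeneous polynomials of degrees $m$ and $m-1$. These solve the linearized vacuum Einstein and Maxwell equations on flat space. Let $\pi(h)$ be the resulting change of $(\nabla^{m-2}\mathrm{Riem},\nabla^{m-1}F)$ at the origin. By the massless field equations, it is a pair of totally symmetric spinors,
\begin{equation}
\pi(h)\in\mathcal W=\mathbb S^{m+2,\,m-2}\oplus\mathbb S^{m+1,\,m-1},
\end{equation}
where the superscripts count unprimed and primed indices.

A tilt leaves the spacetime tensors unchanged and acts on the frame $(\partial_v,\partial_r,\partial_A)$ by a null rotation fixing $\partial_v$. Choose a spin frame $(o,\iota)$ with $o$ along $\partial_v$ and $\iota$ along $-\partial_r$. With a suitable identification of $\nu$ with a complex number,
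\begin{equation}
\pi M_\nu=(\nu L+\bar\nu L')\,\pi .
\end{equation}
Here $L$ is the derivation $\iota\mapsto o$, $o\mapsto0$, and $L'$ is its counterpart on the primed indices.

The plane waves $\delta\gamma\propto v^m$ (trace-free) and $\delta e\propto v^{m-1}$ vary only $w^{(m-1)}$, so they belong to $\mathcal K$. Their images are the complex lines of $\iota\cdots\iota\,\bar\iota\cdots\bar\iota$ in the two summands of $\mathcal W$. The operators $\nu L+\bar\nu L'$ are complex linear. The real subspace they generate from these lines is therefore complex, and hence invariant under $L$ and $L'$ separately. Powers of $L$ and $L'$ produce a basis of each summand. Thus $\pi(\mathcal K)=\mathcal W$.

It remains to check that $\ker\pi\subset\mathcal K$. If $\pi(h)=0$, then $\delta F$ and the linearized curvature vanish identically. So $\delta E=\delta B=\delta\phi=0$, and the component $R_{rArB}=-\frac12\partial_r^2\delta\gamma_{AB}$ gives $\delta\psi_j=0$ for $j\geq2$. On $C$, the components $R_{1212}$, $R_{ABvr}$, and $R_{ABCr}$ give
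\[
\delta K=0,\qquad d\,\delta\omega=0,\qquad \partial_{[A}\,\delta(\partial_r\gamma_{B]C})=0,
\]
where $K$ is the Gauss curvature. These are the integrability conditions for \eqref{eq:gauge}. Hence $h$ is a sum of the variations \eqref{eq:gauge} and of variations of the $w^{(i)}$. This proves the claim.

\smallskip\emph{Step 3: descent.} Steps 1 and 2 lower the order of $f$ to three. The only variable of order three that survives is $\partial^2\theta$, and it can occur only in $f_0$.

To remove it, use \eqref{eq:k1} with $Nk=\frac12(\xi\cdot x)^2k_0$, where $k_0$ has only shear components. Among the variables of order at most two, $Y(Nk)$ changes only $\partial^2\gamma$ and $\partial\omega$. To leading order in $x$,
\[
\delta\gamma=(\xi\cdot x)^2k_0,\qquad\delta\omega=-(\xi\cdot x)\,k_0\xi .
\]
By \eqref{eq:gauge} with $m=2$, the function $f_1$ responds only to $\delta K$ and $\operatorname{curl}\delta\omega$. Write $\xi=\xi_1+i\xi_2$ and $k_0=(k_0)_{11}+i(k_0)_{12}$. These two variations are then $\operatorname{Re}(k_0\bar\xi^{\,2})$ and $-\operatorname{Im}(k_0\bar\xi^{\,2})$. The shear components of \eqref{eq:k1} become
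\begin{equation}
\mathcal L(k_0\bar\xi^{\,2})=z(\xi)\,k_0,\qquad z(\xi)=2\,\xi_A\xi_B\frac{\partial f_0}{\partial(\partial_A\partial_B\theta)},
\end{equation}
where $\mathcal L:\mathbb C\to\mathbb C$ is real linear and independent of $\xi$ and $k_0$. Setting $\xi=1$ shows that $\mathcal L$ is multiplication by $z(1)$. Then $z(\xi)=z(1)\bar\xi^{\,2}$. Since $z$ is real, $z=0$.

So $f$ has order at most two. By Step 2, it depends only on
\[
\gamma,\ \partial\gamma,\ \theta,\ \partial\theta,\ \omega,\ E,\ B,\ \partial_r\gamma,\ \phi,\ w .
\]
Quadratic changes of $x^A$ remove $\partial\gamma$, and quadratic $N$ removes $\partial_r\gamma$. Boosts with linear $\beta$ show that $\partial\theta$ and $\omega$ enter only through $\eta$. For $N=\nu\cdot x$, equations \eqref{eq:X} give at the origin
\[
X_N\eta=\sigma\nu-\theta^{-1}|w|^2\nu,\qquad X_NE=-\nu\cdot e,\qquad X_NB=\epsilon^{AB}\nu_Ae_B .
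\]
The frame changes by $\delta\partial_A=\nu_A\partial_v$ and $\delta\partial_r=-\nu^A\partial_A$, so $X_N\phi=(B\epsilon-E)\nu$. Thus \eqref{eq:cutind} yields \eqref{eq:tilt}.

Finally, if $f$ does not contain $w$, each $\mathcal D_k$ annihilates it separately. The operators $\mathcal D_2$ and $\mathcal D_1$ remove $\eta$, $E$, and $B$. The operator $\mathcal D_0$ removes $\phi$, because $B\epsilon-E$ is invertible on the dense set $(E,B)\neq0$. $\square$

\subsection{The Surface Tension}

Apply Lemma 3 to $\Theta$. Separating \eqref{eq:tilt} by its degree in $w$, one has
\begin{align}
\mathcal D_2\Theta_2&=0,\label{eq:d4}\\
\mathcal D_2(\Theta_1\cdot w)+\mathcal D_1\Theta_2&=0,\label{eq:d3}\\
|w|^2(\mathcal D_2\Theta_0+\mathcal D_0\Theta_2)+\mathcal D_1(\Theta_1\cdot w)&=0,\label{eq:d2}\\
\mathcal D_1\Theta_0+\mathcal D_0(\Theta_1\cdot w)&=0,\label{eq:d1}\\
\mathcal D_0\Theta_0&=0.\label{eq:d0}
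\end{align}
The positivity \eqref{eq:pos} requires
\begin{equation}\label{eq:disc}
\Theta_0\geq0,\qquad\Theta_2\geq0,\qquad|\Theta_1|^2\leq4\Theta_0\Theta_2 .
\end{equation}

By \eqref{eq:d4}, $\Theta_2$ is independent of $\eta$. Equation \eqref{eq:d3} with $e=0$ shows the same for the shear components of $\Theta_1$. Then \eqref{eq:d2} with $e=0$ reads $\mathcal D_2\Theta_0=-\mathcal D_0\Theta_2$, so $\Theta_0$ is affine in $\eta$. Being non-negative, it is independent of $\eta$, and hence $\mathcal D_0\Theta_2=0$. With \eqref{eq:d0}, both $\Theta_0$ and $\Theta_2$ are independent of $\eta$ and $\phi$.

By \eqref{eq:disc}, $\Theta_1$ is now bounded in $(\eta,\phi)$. Equations \eqref{eq:d3} and \eqref{eq:d1} say that it is affine along the straight lines generated by $\mathcal D_2$ and $\mathcal D_0$. It is therefore constant along them, and $\mathcal D_1\Theta_2=\mathcal D_1\Theta_0=0$. This removes $E$ and $B$. Covariance leaves
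\[
\Theta_0=c\,\theta,\qquad\Theta_2=c'/\theta ,
\]
with constants $c,c'\geq0$.

To find $c'$, take $\gamma_{AB}=\delta_{AB}$, constant $\theta$, and all other free data zero. On these data, $\Pi_\theta=\partial s/\partial\theta$. A constant boost changes only $\theta$ and leaves $s$ fixed, so $\Pi_\theta=0$. By \eqref{eq:quad}, $c'=0$, and then \eqref{eq:disc} gives $\Theta_1=0$. Therefore
\begin{equation}\label{eq:tension}
\Theta=c\,\theta,\qquad W_r-W_i=\tau\,\Delta A,\qquad \tau=cT .
\end{equation}
The lost work is exactly the work done against a uniform surface tension $\tau$.

\subsection{The Entropy-Area Law}

The functional $\mathcal R=S-cA$ satisfies $X_N\mathcal R=0$. Let $\Pi_u$ now denote its variational derivatives. They are local functions of $U$, and $\Pi_\theta=0$. Vary the identity $X_N\mathcal R=0$ by a compactly supported $\delta u$. The symmetry of second variations gives
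\begin{equation}\label{eq:adjoint}
\int\Bigl[\delta u\cdot X_N\Pi_u+\sum_{u'}\Pi_{u'}\cdot\delta(X_Nu')\Bigr]d^2x=0 .
\end{equation}

Suppose that $j$ is the largest index with $\Pi_{\psi_j}\not\equiv0$. By triangularity, \eqref{eq:adjoint} reduces to
\begin{equation}\label{eq:transport}
X_N\Pi_{\psi_j}=N\,\mathsf M\,\Pi_{\psi_j},
\end{equation}
with a matrix $\mathsf M$ linear in $\theta$ and $w$. Hence $\Pi_{\psi_j}/\sqrt\gamma$ is covariant and cut independent. By Lemma 3, it depends only on $\gamma$ and $\theta$.

Rotational invariance then excludes its vector and trace-free parts. The only possibility left is $j=1$, with $\delta\mathcal R/\delta(\partial_r\gamma_{AB})=b\,\theta\gamma^{AB}\sqrt\gamma$ for a constant $b$. In that case the left side of \eqref{eq:transport} contains $-bN|w|^2\gamma^{AB}\sqrt\gamma$, while the right side is at most linear in $w$. So $b=0$, and all $\Pi_{\psi_j}$ vanish.

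Now \eqref{eq:X} and \eqref{eq:adjoint} give $X_N\Pi_\omega=N\theta\,\Pi_\omega$. By Lemma 3, this vector also vanishes. The same transport equation then holds for $\Pi_E$ and $\Pi_B$. Since $\Pi_E/\sqrt\gamma$ and $\Pi_B/\sqrt\gamma$ are scalars of weight zero, they are constants. Subtract from $\mathcal R$ the corresponding multiples of the conserved charges
\[
Q_e=\frac1{4\pi}\int E\,dA,\qquad Q_m=\frac1{4\pi}\int B\,dA ,
\]
and keep the name $\mathcal R$ for the result. Only $\Pi_\gamma$ remains. It satisfies $\Pi_\gamma\cdot(\theta\gamma+2\sigma)=0$ for every $\sigma$, so it vanishes too.

Thus $\mathcal R=S-cA-b_eQ_e-b_mQ_m$ has no nonzero variational derivative. The data with $\theta>0$ on a closed oriented surface form a connected set, so $\mathcal R$ depends only on the topology.

The last step is classical \cite{Gilkey}. Take $\theta=1$ and all other data except $\gamma$ equal to zero. Inserting a fixed handle in a flat disc changes $\mathcal R$ by a fixed amount, so $\mathcal R$ is affine in the genus. On flat tori, $\mathcal R$ is both constant and proportional to the area, so it is zero. Hence $\mathcal R=a\chi$.

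If $s$ is continuous up to $\theta=0$, one replaces $\theta$ by $\theta+\varepsilon$ in the free data and lets $\varepsilon\to0$. This completes the proof of Theorem 1. $\square$

\subsection{Charged Rotating Black Hole}

Assume that $s$ is continuous up to $\theta=0$ and even under $F\to-F$, and that $c>0$. Then $b_e=b_m=0$, and Theorem 1 gives $dS=c\,dA$ along the Kerr-Newman family. The first law of BH mechanics \cite{BCH,Smarr} becomes
\begin{equation}
T\,dS=dM-\Omega\,dJ-\Phi\,dQ_e,\qquad T=\frac{\kappa}{8\pi c},
\end{equation}
where $\kappa$ is the surface gravity. At this temperature, the tension in \eqref{eq:tension} is Smarr's $\tau=\kappa/8\pi$. The Hawking temperature $T=\hbar\kappa/2\pi$ \cite{Hawking75} fixes $c=1/4\hbar$. The relations of Refs.~\cite{CL,charged} are thus obtained without postulating a bubble.

\section{Creases and Merging Black Holes}\label{sec:merging}

In a generic merger, new generators enter the event horizon along a spacelike two-surface where two smooth null sheets meet transversally. A cut crossing this surface has a crease, and the two BHs first touch on their creases \cite{GR}.

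We model this structure by a \emph{creased horizon} $\mathcal H_1\cup\mathcal H_2$. It consists of two horizons issuing from a common sphere $\Sigma$, on which both expansions are positive. Such configurations exist by Lemma 1.

A cut is specified by a compact domain $D\subset\Sigma$ with smooth boundary $\Gamma$, and two smooth functions $u_1,u_2$ on $D$. These are positive in the interior and vanish on $\Gamma$ with nonzero gradient. The cut is the union of the graphs $v_i=u_i$ in $\mathcal H_i$, and we require $\theta>0$ on it. A cut $(D',u')$ is later than $(D,u)$ if $D\subset D'$ and $u_i\leq u_i'$. A disc gives a sphere with one crease, so two discs growing into one describe a merger. The choice $D=\Sigma$ gives two smooth spheres.

Give the creases an entropy of their own,
\begin{equation}\label{eq:line}
S[C]=\int_Cs\,dA+\int_\Gamma t\,d\ell .
\end{equation}
Here $t$ is any smooth covariant function of finitely many derivatives of $g$, $F$, and the two faces of the cut. It may depend, for example, on the opening angle, as proposed in Ref.~\cite{GR}.

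\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that \eqref{eq:line} satisfies \eqref{eq:GS} on all horizons and creased horizons. Then $a=0$, and}
\begin{equation}
S[C]=c\,A+b_eQ_e+b_mQ_m
\end{equation}
\emph{on every closed cut with $\theta>0$ that is smooth apart from finitely many disjoint closed creases.}

\smallskip\noindent\emph{Proof.} Apply Theorem 1 and put $\mathcal R=S-cA-b_eQ_e-b_mQ_m$. The surface density of $\mathcal R$ has vanishing variational derivatives. So $\mathcal R$ is unaffected by changes of the cut or of the data away from the creases. The total charges of a cut $(D,u)$ vanish by Stokes' theorem.

\smallskip\emph{Step 1: $\mathcal R$ does not depend on the $u_i$.} Let $(D,u)$ and $(D,u')$ be two cuts. Deform the second to a smooth family $(D_\varepsilon,u'_\varepsilon)$, where $D_\varepsilon$ is the $\varepsilon$-neighborhood of $D$. Modify $u'_\varepsilon$ away from $\partial D_\varepsilon$ so that it is at least $u$ on $D$ and tends uniformly to $u$, extended by zero. This modification does not change $\mathcal R$.

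The modified cut is later than $(D,u)$. Its area tends to that of $(D,u)$, because the area of a graph in a null hypersurface contains no derivative of the graph function. Hence \eqref{eq:GS} gives $\mathcal R(D,u')\geq\mathcal R(D,u)$ in the limit. Exchanging $u$ and $u'$ gives equality.

We may therefore write $\mathcal R(D)$. Letting $u_i\to0$ in \eqref{eq:GS}, one finds that
\begin{equation}\label{eq:mono}
2c\,|D|+\mathcal R(D)\quad\text{does not decrease when $D$ is enlarged,}
\end{equation}
where $|D|$ is the area of $D$ in $\Sigma$.

\smallskip\emph{Step 2: $\mathcal R(D)$ is an isotopy invariant.} Describe $D$ locally by $x^2\leq y(x^1)$, and choose $u_i=y(x^1)-x^2$ near this arc. When $y$ varies, the surface integrals contribute only boundary terms. So, for an outward normal displacement $N$ of $\Gamma$,
\[
\delta\mathcal R=\int_\Gamma NP\,d\ell ,
\]
where $P$ is a local function of $\Gamma$ and of the free data on $\Sigma$. By \eqref{eq:mono}, $P\geq-2c$. Lemma 2(a) shows that $P$ does not depend on the derivatives of $y$. Using overlapping charts, it does not depend on the curve through a given point at all. It is therefore a local scalar on $\Sigma$.

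If $D'$ is obtained from $D$ by adding an annular collar, then
\[
\mathcal R(D')-\mathcal R(D)=\int_{D'\setminus D}P\,dA .
\]
The left side does not change when the data on $\Sigma$ are varied inside the collar. By Lemma 2(b), $P\sqrt\gamma$ contains no $x$-derivative of the data. Its variational derivatives vanish, so it is a constant. It is also a density, so this constant is zero.

\smallskip\emph{Step 3: the constants vanish.} All discs in $\Sigma$ are isotopic, so $\mathcal R$ has the same value $\mathcal R_0$ on them. Any nonempty $D\neq\Sigma$ can be isotoped into an arbitrarily small disc, and it contains a smaller disc. By \eqref{eq:mono}, $\mathcal R(D)=\mathcal R_0$. For two disjoint discs, this reads $2\mathcal R_0=\mathcal R_0$. Hence $\mathcal R_0=0$.

Cover $\Sigma$ by two discs $D_\pm$ that overlap in an annulus. By locality,
\[
\mathcal R(\Sigma)=\mathcal R(D_+)+\mathcal R(D_-)-\mathcal R(D_+\cap D_-)=0 .
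\]
On the other hand, Theorem 1 gives $\mathcal R(\Sigma)=4a$. Thus $a=0$.

Finally, take any cut with closed creases. By Lemma 1, a thin collar of each crease can be copied as the boundary collar of a disc $D$ in a creased horizon. Since $\mathcal R(D)=\mathcal R(\Sigma)$, replacing this collar by two smooth caps leaves $\mathcal R$ unchanged. After all creases are removed, one has data on a smooth closed surface, where $\mathcal R=a\chi=0$. $\square$

\medskip
For a merger, let $D=D_1\sqcup D_2$ grow into a single disc $D'$. Each point of $D'\setminus D$ supplies two new generators. Theorem 2 turns the resulting area balance (see Ref.~\cite{Minguzzi} for general horizons) into
\begin{equation}
S_{\rm final}-S_1-S_2=c\Bigl(2\,|D'\setminus D|+\sum_{i=1}^2\int\theta_i\,dA\,dv_i\Bigr),
\end{equation}
with the integrals taken between the two cuts. For $c>0$ this is strictly positive. It holds for every entropy of the form \eqref{eq:line} compatible with \eqref{eq:GS}, with no assumption on the radii or temperatures of the two components.

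\section{Discussion}\label{sec:disc}

The gravitational bubble was introduced in Ref.~\cite{CL} as an analogy. We have shown that its central relation, $W_r-W_i=\tau\Delta A$, follows from locality, covariance, the field equations, and the sign of the lost work. A bending term or a curvature-dependent tension that alters \eqref{eq:main} makes the lost work negative on some horizon, however small its coefficient. When creases are admitted, the same is true of a line tension and of the Euler term. For an entropy that is even under charge conjugation, $S=cA$ is all that remains. The constant $c$ cannot be fixed by a classical argument.

The hypotheses delimit the result. Condition \eqref{eq:GS} is imposed on all null hypersurfaces that settle down, whether or not they extend to an asymptotically flat spacetime. It is also imposed exactly, for arbitrarily large gradients. There is consequently no conflict with the corrections allowed in effective field theory \cite{HKR,DR,GR}, where the fields vary slowly on the cutoff scale. Entropies that are nonlocal, or that use a reference cut or a preferred affine parameter \cite{HWZ,Koivisto}, lie outside the class \eqref{eq:S}. Theorem 1 shows that some such extra ingredient is needed for any exact second law that differs from the area law.

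We have not considered terms supported on corners or caustic points. Higher dimensions also remain open, since Lemma 3 uses four-dimensional spinors and the complex structure of a two-dimensional cut.

\end{document}
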